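\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Local boundedness for fractional fast diffusion]{A short proof of local boundedness for the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
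\subjclass[2020]{35B65, 35R11, 76S05}
\keywords{local boundedness, fast diffusion, nonlocal tail, De Giorgi iteration}

\begin{document}

\begin{abstract}
We give a short proof of De Filippis' local boundedness theorems for fractional fast diffusion with an $L^1$-in-time tail. One barrier and one induction cover the subcritical, critical and supercritical ranges together.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Let $\Omega\subset\R^N$, $N\ge2$, be bounded and open, and let $s\in(0,1)$ and $q>1$. We consider nonnegative weak sub-solutions of
\begin{equation}\label{pm}
\partial_t u^q+2\,\mathrm{P.V.}\!\int_{\R^N}\big(u(x,t)-u(y,t)\big)K(x,y,t)\dd y=0
\qquad\text{in }\Omega_T:=\Omega\times(0,T].
\end{equation}
The kernel is measurable, symmetric in $x,y$, and satisfies, for some $L\ge1$,
\[
L^{-1}|x-y|^{-N-2s}\le K(x,y,t)\le L|x-y|^{-N-2s}.
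\]

For the local counterpart of \eqref{pm}, sup-estimates in the fast diffusion range can be found in B\"ogelein \& Duzaar \& Gianazza \& Liao \& Scheven \cite{BDGLS}. The critical exponent, and the integrability needed above it, are treated in \cite{CHSS}. In the nonlocal setting, Kassmann \& Weidner \cite{KW} proved local boundedness for linear equations when the tail is merely integrable in time. De Filippis \cite{DF} obtained the corresponding results for \eqref{pm}, which were then applied to integral Harnack inequalities in \cite{CDS}. Versions for operators of $p$-Laplace type are due to Shang \& Zhang \cite{SZ} and to Savchenko \& Skrypnik \& Yevgenieva \cite{SSY}.

The proof in \cite{DF} runs a De Giorgi iteration on shrinking balls. The part of the tail close to these balls produces a supremum of $u$, which a second iteration removes. Small integrability exponents need a third iteration, and the critical and supercritical ranges each need their own recursion. The proof in \cite{SZ} also has three cases, and assumes boundedness beforehand in one of them. Here we prove both theorems of \cite{DF} by a single argument. Put
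\[
q_c:=\frac{N+2s}{N-2s},\qquad m:=2+\frac{2s}{N}(q+1),\qquad \Lambda_r:=2sr-N(q-1).
\]
The remaining notation is fixed in Section \ref{prel}.

\begin{theorem}\label{thA}
If $1<q\le q_c$, then every nonnegative local weak sub-solution of \eqref{pm} is locally bounded in $\Omega_T$.
\end{theorem}

\begin{theorem}\label{thB}
Let $q>1$ and $\Lambda_r>0$, and let $u$ be a nonnegative local weak sub-solution of \eqref{pm}. If $q\ge q_c$, suppose that $u\in L^r_{\loc}(\Omega_T)$. Then, whenever $Q:=Q_{\rr,\sigma}(x_0,t_0)\Subset\Omega_T$,
\begin{equation}\label{main}
\begin{aligned}
\esssup_{Q_{\rr/2,\sigma/2}(x_0,t_0)}u
&\le c\Big(\frac{\rr^{2s}}{\sigma}\Big)^{\frac{N}{\Lambda_r}}
\Big(\frac1{|Q|}\iint_Q u^r\dd x\dd t\Big)^{\frac{2s}{\Lambda_r}}\\
&\qquad+c\Big(\frac{\sigma}{\rr^{2s}}\Big)^{\frac1{q-1}}
+c\,\Tail^{\frac1q}\big(u;Q_{\rr/2,\sigma}(x_0,t_0)\big).
\end{aligned}
\end{equation}
The constant $c$ depends only on $s,q,N,L$ and a positive lower bound for $\Lambda_r$.
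\end{theorem}

\begin{remark}\label{rem1}
For $q<q_c$, \cite[Theorem 1.2]{DF} takes $r\in[1,m]$, a restriction we do not need, and lists only $s,q,N,L$ as the dependencies of $c$. If $q<1+2s/N$, our constant is also independent of $r\ge1$, because $\Lambda_r\ge\Lambda_1>0$. If $1+2s/N\le q<q_c$, independence of $r$ is false in general: Remark \ref{rem2} shows that $c$ may have to blow up as $\Lambda_r\downarrow0$. The constant in \cite{SZ} depends on $r$ as well.
\end{remark}

Two observations shorten the proof. First, we use no cut-off in space, and truncate $u$ above a barrier which grows in time and blows up at the boundary of a fixed ball. The blow-up lets the time derivative of the barrier pay for the \emph{whole} tail, including its nearby part. Since $q>1$, the error caused by the blow-up is controlled by $u^{q+1}$. Second, H\"older's inequality between $L^m$ and $L^r$ has a free exponent, and $\Lambda_r>0$ leaves room to move it in both directions. The same recursive inequality therefore holds with a power below one and with a power above one. An induction indexed by $\mathbb Z$ then concludes, however $r$, $m$ and $q+1$ are ordered.

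Several ingredients come from earlier work. Absorbing a tail into a time-dependent level is an idea of \cite{KW}, also used in \cite{L,DF}. Truncation above a function of $x$ in place of a cut-off appears in Caffarelli \& Chan \& Vasseur \cite{CCV}, where the function grows at infinity. Barriers which blow up at the boundary go back to Keller and Osserman. We handle the time derivative by convexity, in the manner of Alt \& Luckhaus \cite{AL}. Lemma \ref{iter} merges two classical iteration lemmas \cite[Lemmas 6.1 and 7.1]{G}. At $q=q_c$ the required smallness comes from absolute continuity of the integral, as in \cite{CHSS,DF}. The only result we use without proof is the fractional Sobolev inequality.

Section \ref{prel} contains two elementary lemmas and the Caccioppoli estimate. In Section \ref{linf} we prove a boundedness criterion and read off both theorems from it.

\section{Preliminaries}\label{prel}

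\subsection*{Notation}
Unless stated otherwise, $c\ge1$ depends only on $s,q,N,L$ and may change from line to line. We write $Q_{R,\sigma}(x_0,t_0):=B_R(x_0)\times(t_0-\sigma,t_0)$, omit the centre when it is the origin, and set
\begin{gather*}
\Tail\big(u;Q_{R,\sigma}(x_0,t_0)\big):=\int_{t_0-\sigma}^{t_0}\int_{\R^N\setminus B_R(x_0)}\frac{|u(y,t)|}{|y-x_0|^{N+2s}}\dd y\dd t,\\
[v]_D^2:=\iint_{D\times D}\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}}\dd x\dd y,\qquad [v]:=[v]_{\R^N},\\
\E_t(v,\phi):=\iint_{\R^N\times\R^N}\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)K(x,y,t)\dd x\dd y.
\end{gather*}
The space $W^{s,2}_0(D)$ consists of the functions in $W^{s,2}(\R^N)$ which vanish outside $D$.

\begin{definition}\label{def}
A measurable $u:\R^N\times(0,T]\to\R$ with $u\ge0$ in $\Omega_T$ is a \emph{nonnegative local weak sub-solution} of \eqref{pm} if, for all $[t_1,t_2]\subset(0,T]$ and all open $D\Subset\Omega$,
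\[
u\in C([t_1,t_2];L^{q+1}(D))\cap L^2(t_1,t_2;W^{s,2}(D)),\qquad
\int_{t_1}^{t_2}\!\!\int_{\R^N}\frac{|u|}{1+|x|^{N+2s}}\dd x\dd t<\infty,
\]
and every nonnegative $\phi\in L^2(t_1,t_2;W_0^{s,2}(D))\cap W^{1,q+1}(t_1,t_2;L^{q+1}(D))$ satisfies
\[
\int_D u^q\phi\dd x\,\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int_D u^q\,\partial_t\phi\dd x\dd t+\int_{t_1}^{t_2}\E_t(u,\phi)\dd t\le0 .
\]
\end{definition}
\noindent
We translate the time interval $(0,T]$ whenever convenient.

\subsection*{Useful lemmas}
Let $v\in W^{s,2}(\R^N)$ have compact support. The Sobolev inequality \cite[Theorem 6.5]{DPV} states that $\|v\|^2_{L^{2N/(N-2s)}}\le c[v]^2$. By H\"older's inequality it gives
\begin{equation}\label{sob}
\int_{\R^N}|v|^m\dd x\le c\,[v]^2\Big(\int_{\R^N}|v|^{q+1}\dd x\Big)^{\frac{2s}N}.
\end{equation}

\begin{lemma}\label{conv}
Let $\g(v,k):=q\int_0^v z^{q-1}(z-k)_+\dd z$. For $v,v'\ge0$ and $k\ge k'\ge1$,
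\begin{gather}
\tfrac12(v-k)_+^{q+1}\le\g(v,k)\le v^{q+1}\chi_{\{v>k\}},\label{g1}\\
\big(v^q-(v')^q\big)(v-k)_+\ge\g(v,k)-\g(v',k')+(k-k')(v'-k)_+.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
For $z>k$ the integrand lies between $(z-k)^q$ and $z^q$, whence \eqref{g1}. Since $(z-k)_+$ is nondecreasing in $z$, the left side of \eqref{g2} is at least $\g(v,k)-\g(v',k)$. Also $\g(v',k')-\g(v',k)\ge(k-k')(v'-k)_+$, because $qz^{q-1}\ge1$ for $z\ge k$.
\end{proof}

\begin{lemma}[Two-sided iteration]\label{iter}
Given $\beta>0$ and $\delta\in(0,1)$, put $b:=2^{\beta/\delta}$ and $\eta:=3^{-\beta}/b$. If $Y:(0,1)\to[0,\infty)$ is bounded and
\[
Y(\mu)\le\frac{\eta}{(\mu-\lambda)^\beta}\min\big\{Y(\lambda)^{1-\delta},Y(\lambda)^{1+\delta}\big\}
\qquad\text{for all }0<\lambda<\mu<1,
\]
then $\inf Y=0$.
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$ let $\lambda_n:=\frac13\sum_{j<n}2^{-|j|}\in(0,1)$. As $Y$ is bounded, $Y(\lambda_n)\le b^{-n}$ for all sufficiently negative $n$. If this inequality holds for some $n$, then
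\[
Y(\lambda_{n+1})\le\eta\,3^\beta2^{\beta|n|}\,b^{-n-\delta|n|}=b^{-n-1}.
\]
So it holds for every $n$, and we let $n\to+\infty$.
\end{proof}

\subsection{Caccioppoli estimate}\label{cacsec}
Let $R\ge1$, and let $u$ be a nonnegative local weak sub-solution in a cylinder which compactly contains $Q_{2R,2}$. Set $a:=\max\{N+2s,\frac{2s}{q-1}\}$, $\gamma:=2\cdot5^{N+2s}L$, and
\[
d(x):=\Big(1-\frac{\dist(x,B_R)}{R}\Big)_+,\qquad
f(t):=\int_{\R^N\setminus B_R}\frac{|u(y,t)|}{|y|^{N+2s}}\dd y.
\]
Our barrier is
\[
\Psi(x,t):=d(x)^{-a}\Big(1+\gamma\int_{-2}^tf(\tau)\dd\tau\Big),
\]
with $\Psi=+\infty$ for $|x|\ge2R$. For $\lambda\in(0,1]$ define
\[
w_\lambda:=\big(u-(1+\lambda)\Psi\big)_+,\qquad
A_\lambda:=\{w_\lambda>0\}\cap\{\lambda-2<t<0\},\qquad
Y(\lambda):=\iint_{A_\lambda}u^{q+1}\dd x\dd t.
\]
The sets $A_\lambda$ decrease with $\lambda$ and lie in $Q_{2R,2}\cap\{u>1\}$. In particular, $Y$ is bounded and nonincreasing.

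\begin{proposition}[Caccioppoli estimate]\label{cac}
For $0<\lambda<\mu<1$,
\[
\esssup_{\mu-2<t<0}\int_{\R^N}w_\lambda^{q+1}\dd x+\int_{\mu-2}^0[w_\lambda]^2\dd t\le\frac{c}{\mu-\lambda}\,Y(\lambda).
\]
\end{proposition}

\begin{proof}
Write $\psi:=(1+\lambda)\Psi$, $w:=w_\lambda$ and
\[
G(t):=\int_{B_{2R}}\g(u,\psi)\dd x,\qquad H(t):=\int_{\{w(\cdot,t)>0\}}u^{q+1}\dd x.
\]

\subsubsection*{Step 1: the truncation has finite energy}
Fix $t$ and consider pairs $(x,y)$ with $w(x)>w(y)$. Then $u(x)>\psi(x)\ge d(x)^{-a}$, so $d(x)^{-2s}\le u(x)^{q-1}$. Hence $\omega:=u(x)\min\{1,\frac{|x-y|}{Rd(x)}\}$ satisfies
\begin{equation}\label{om}
\int_{\R^N}\frac{\omega^2}{|x-y|^{N+2s}}\dd y\le c\,\frac{u(x)^2}{(Rd(x))^{2s}}\le c\,u(x)^{q+1}.
\end{equation}
Since $w=u-\min\{u,\psi\}$, we have
\begin{equation}\label{id}
w(x)-w(y)=u(x)-u(y)+e,\qquad e:=\min\{u(y),\psi(y)\}-\psi(x).
\end{equation}
Call the pair \emph{near} if $|x-y|\le Rd(x)/2$, and \emph{far} otherwise. The function $d$ is $R^{-1}$-Lipschitz. So for near pairs $d(y)\ge d(x)/2$, in particular $y\in B_{2R}$, and the mean value theorem gives
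\begin{equation}\label{near}
e\le\psi(y)-\psi(x)\le c\,\psi(x)\frac{|x-y|}{Rd(x)}\le c\,\omega .
\end{equation}
For far pairs, $w(x)-w(y)\le u(x)\le2\omega$. With \eqref{om} and \eqref{id} this shows $[w]^2\le c[u]^2_{B_{2R}}+cH$, so that $w\in L^2(-2,0;W^{s,2}_0(B_{2R}))$. Moreover, $0\le w\le u$ in $B_{2R}$ and $\psi$ is continuous in $t$. By dominated convergence, $w$ therefore inherits from $u$ continuity in time with values in $L^{q+1}$.

\subsubsection*{Step 2: the fractional term}
As $\psi(\cdot,t)$ takes its minimum value throughout $B_R$, we have $e\le|u(y)|\chi_{\{|y|\ge R\}}$. Multiply \eqref{id} by $w(x)-w(y)$. Using this bound for far pairs, and \eqref{near} with Young's inequality for near pairs, we get
\[
\big(u(x)-u(y)\big)\big(w(x)-w(y)\big)\ge\tfrac12\big(w(x)-w(y)\big)^2-
\begin{cases}
c\,\omega^2&\text{(near)},\\
w(x)|u(y)|\chi_{\{|y|\ge R\}}&\text{(far)}.
\end{cases}
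\]
For far pairs, $|y|\le2R+|x-y|\le5|x-y|/d(x)$. We integrate against $K$ over $\{w(x)>w(y)\}$ and use symmetry and \eqref{om}:
\[
\E_t(u,w)\ge\frac{[w]^2}{2L}-cH(t)-\gamma f(t)\int_{B_{2R}}d^{-N-2s}\,w\dd x.
\]
By construction $\partial_t\psi\ge\gamma f d^{-N-2s}$. Thus, for a.e.\ $t$,
\begin{equation}\label{space}
\E_t(u,w)+\int_{B_{2R}}w\,\partial_t\psi\dd x\ge\frac{[w]^2}{2L}-cH(t).
\end{equation}

\subsubsection*{Step 3: the time derivative}
Let $\zeta\ge0$ be Lipschitz with compact support in $(-2,0)$. By Step 1, $\phi_h(t):=\frac1h\int_t^{t+h}\zeta w\dd\tau$ is an admissible test function for small $h>0$. It yields
\begin{equation}\label{test}
\iint_{Q_{2R,2}}\frac{u^q(t)-u^q(t-h)}h\,\zeta(t)w(t)\dd x\dd t+\int_{-2}^0\E_t(u,\phi_h)\dd t\le0.
\end{equation}
Fix a ball $B'$ with $B_{2R}\Subset B'\Subset\Omega$. Splitting off $B'\times B'$ gives, for $v\in W_0^{s,2}(B_{2R})$,
\[
|\E_t(u,v)|\le L[u]_{B'}[v]+C\big(\|u\|_{L^2(B')}+f(t)\big)\|v\|_{L^2},
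\]
with $C$ independent of $t$ and $v$. As $h\to0$, we have $\phi_h\to\zeta w$ in $L^2(-2,0;W^{s,2})$ and in $C([-2,0];L^2)$. Since $f\in L^1(-2,0)$, the second term in \eqref{test} tends to $\int\zeta\,\E_t(u,w)\dd t$. By \eqref{g2}, the first term is at least
\[
\int_{-2}^0\zeta(t)\frac{G(t)-G(t-h)}h\dd t+\iint_{Q_{2R,2}}\zeta(t)\frac{\psi(t)-\psi(t-h)}h\big(u(t-h)-\psi(t)\big)_+\dd x\dd t.
\]
Here the first integral tends to $-\int\zeta'G\dd t$. The second has a nonnegative integrand, which converges a.e.\ to $\zeta w\,\partial_t\psi$ along a sequence $h\to0$. Fatou's lemma and \eqref{space} now give
\begin{equation}\label{en}
-\int_{-2}^0\zeta'G\dd t+\frac1{2L}\int_{-2}^0\zeta[w]^2\dd t\le c\int_{-2}^0\zeta H\dd t.
\end{equation}

\subsubsection*{Step 4: choice of $\zeta$}
Let $\mu-2<\tau<\tau+\nu<0$. Take $\zeta=1$ on $[\mu-2,\tau]$, $\zeta=0$ outside $(\lambda-2,\tau+\nu)$, and $\zeta$ affine on the two remaining intervals. We have $G\le H$ by \eqref{g1}, and $\int_{\lambda-2}^0H\dd t=Y(\lambda)$. So \eqref{en} implies
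\[
\frac1\nu\int_\tau^{\tau+\nu}G\dd t+\frac1{2L}\int_{\mu-2}^\tau[w]^2\dd t\le\frac{c}{\mu-\lambda}Y(\lambda).
\]
Let $\nu\to0$ at Lebesgue points $\tau$ of $G$, and use the lower bound in \eqref{g1}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-estimates}\label{linf}
\noindent
Both theorems follow from the next criterion, in which $q>1$ is arbitrary.

\begin{proposition}\label{crit}
Let $r>0$ and $\delta\in(0,s/N]$ satisfy
\begin{equation}\label{delta}
\delta N|m-r|\le\Lambda_r.
\end{equation}
There is $\varepsilon\equiv\varepsilon(s,q,N,L,\delta)\in(0,1)$ with the following property. Let $u$ be a nonnegative local weak sub-solution of \eqref{pm}, let $Q:=Q_{\rr,\sigma}(x_0,t_0)\Subset\Omega_T$, and let $k>0$ satisfy
\begin{equation}\label{k}
\begin{gathered}
k^{q-1}\ge\frac{2\sigma}{\rr^{2s}},\qquad k^q\ge\Tail\big(u;Q_{\rr/2,\sigma}(x_0,t_0)\big),\\
\iint_{Q\cap\{u>k\}}u^r\dd x\dd t\le\varepsilon\Big(\frac\sigma2\Big)^{1+\frac N{2s}}k^{\frac{\Lambda_r}{2s}}.
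\end{gathered}
\end{equation}
Then $u\le2(1+\gamma)k$ a.e.\ in $Q_{\rr/2,\sigma/2}(x_0,t_0)$.
\end{proposition}

\begin{proof}
Define $\ell$ by $\ell^{2s}=k^{1-q}\sigma/2$, and put $R:=\rr/(2\ell)$. The function $k^{-1}u(x_0+\ell x,t_0+\sigma t/2)$ is a sub-solution for the kernel $\ell^{N+2s}K(x_0+\ell x,x_0+\ell y,t_0+\sigma t/2)$, which obeys the same bounds as $K$. We call this function $u$ again. The three conditions in \eqref{k} give
\[
R\ge1,\qquad\int_{-2}^0f\dd t=\Tail(u;Q_{R,2})\le1,\qquad\iint_{Q_{2R,2}\cap\{u>1\}}u^r\dd x\dd t\le\varepsilon .
\]
We are in the setting of Section \ref{cacsec}, and must show that $u\le2(1+\gamma)$ in $Q_{R,1}$.

Let $0<\lambda<\mu<1$ and $\kappa:=1+2s/N$. On $A_\mu$ we have $\Psi<u/(1+\mu)$, hence $w_\lambda\ge(\mu-\lambda)u/2$. Therefore \eqref{sob} and Proposition \ref{cac} yield
\begin{equation}\label{gain}
\iint_{A_\mu}u^m\dd x\dd t\le\frac{2^m}{(\mu-\lambda)^m}\int_{\mu-2}^0\int_{\R^N}w_\lambda^m\dd x\dd t\le\frac{c\,Y(\lambda)^\kappa}{(\mu-\lambda)^{m+\kappa}}.
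\end{equation}
Now take $\theta:=(1\pm\delta)/\kappa$, with either sign. Then $0<\theta\le1-\frac s{N+2s}$ and, by \eqref{delta},
\[
\theta m+(1-\theta)r-(q+1)=\frac{\Lambda_r\pm\delta N(m-r)}{N+2s}\ge0.
\]
Since $u>1$ on $A_\mu$, H\"older's inequality and \eqref{gain} give
\[
Y(\mu)\le\Big(\iint_{A_\mu}u^m\dd x\dd t\Big)^\theta\Big(\iint_{A_\mu}u^r\dd x\dd t\Big)^{1-\theta}
\le\frac{c\,\varepsilon^{\frac s{N+2s}}}{(\mu-\lambda)^{m+\kappa}}\,Y(\lambda)^{1\pm\delta}.
\]
Choose $\varepsilon$ so that $c\,\varepsilon^{s/(N+2s)}\le\eta$, where $\eta$ comes from Lemma \ref{iter} with $\beta=m+\kappa$. The lemma gives $Y(1)=0$, that is, $u\le2\Psi$ a.e.\ for $-1<t<0$. Finally, $\Psi\le1+\gamma$ in $Q_{R,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We may assume that $u\in L^r(Q)$, since otherwise \eqref{main} is trivial. Let $0<\Lambda\le\Lambda_r$. As $2s|m-r|\le\Lambda_r+|\Lambda_m|$, condition \eqref{delta} holds with $\delta:=\frac sN\cdot\frac{\Lambda}{\Lambda+|\Lambda_m|}$. The number
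\[
k:=\Big(\frac{2\sigma}{\rr^{2s}}\Big)^{\frac1{q-1}}+\Tail^{\frac1q}\big(u;Q_{\rr/2,\sigma}(x_0,t_0)\big)
+\bigg[\frac1\varepsilon\Big(\frac2\sigma\Big)^{1+\frac N{2s}}\iint_Qu^r\dd x\dd t\bigg]^{\frac{2s}{\Lambda_r}}
\]
satisfies \eqref{k}. Since $|Q|=|B_1|\rr^N\sigma$ and $2s/\Lambda_r\le2s/\Lambda$, Proposition \ref{crit} gives \eqref{main} with $c\equiv c(s,q,N,L,\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Take $r=q+1$. Then $N(m-r)=\Lambda_r=(N-2s)(q_c-q)\ge0$, so \eqref{delta} holds with $\delta=s/N$. Let $Q=Q_{\rr,\sigma}(x_0,t_0)\Subset\Omega_T$. Since $u\in L^{q+1}(Q)$, the integral in \eqref{k} tends to zero as $k\to\infty$, while $k^{\Lambda_r/2s}\ge1$ for $k\ge1$. Thus \eqref{k} holds for large $k$, and $u$ is bounded in $Q_{\rr/2,\sigma/2}(x_0,t_0)$.
\end{proof}

\noindent
In particular, for $q<q_c$ the right side of \eqref{main} is always finite. We close with the example announced in Remark \ref{rem1}. It is not used in the proofs above.

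\begin{remark}\label{rem2}
Let $1+2s/N\le q<q_c$, so that $r_0:=N(q-1)/(2s)\in[1,m)$. Fix $0\le U\in C_c^\infty(B_1)$ with $U(0)>0$. The function
\[
V(x):=2\,\mathrm{P.V.}\!\int_{\R^N}\frac{U(x)-U(y)}{|x-y|^{N+2s}}\dd y
\]
is continuous, and negative wherever $U=0$. So $\{V\ge0\}$ is a compact subset of $\{U>0\}$, and $V\le MU^q$ for some $M>0$. For $K=L^{-1}|x-y|^{-N-2s}$ and $j\ge2$, direct differentiation shows that
\[
u_j(x,t):=\big(ML^{-1}j^{2s}(1-t)\big)^{\frac1{q-1}}\,U(jx)
\]
is a smooth sub-solution for $t<1$. It has $\Tail(u_j;Q_{1/2,1})=0$. The mean of $u_j^{r_0}$ over $Q_{1,1}$ equals $CL^{-N/2s}$, with $C$ independent of $j$ and $L$. Fix $L$ so large that this mean is less than $1$.

Suppose that \eqref{main} held for all $r\in(r_0,m]$ with the same $c$. Take $\rr=\sigma=1$ and let $r\downarrow r_0$. The first term on the right tends to zero, so $\sup_{Q_{1/2,1/2}}u_j\le c$ for every $j$. This is impossible, because $u_j(0,t)\to\infty$ as $j\to\infty$.
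\end{remark}

\end{document}
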